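\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Extremal Eigenvalues and Eigenvectors of\\ Deformed Sparse and Band Matrices}
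\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $H=\lambda V+W$, where $V$ is an $N\times N$ diagonal matrix with i.i.d.\ entries whose density vanishes with exponent $b>1$ at its upper edge, and $W$ is an independent Hermitian random matrix. For Wigner matrices $W$ and $\lambda$ above a threshold $\lambda_+$, Lee and Schnelli showed that the largest eigenvalues of $H$ follow the order statistics of $V$ and obey a Weibull law. We allow $W$ to be sparse and to have an arbitrary doubly stochastic variance profile. Under a bound on the size of the entries, we give a necessary and sufficient condition for their conclusion to hold. For band matrices or sparse matrices with $d$ entries per row the condition is $d\gg N^{2/(b+1)}$. For sparse Wigner matrices we also find the joint limit law of the largest eigenvalues in the rest of the range $d\gg\log N$. It is a Gaussian smoothing of the Weibull point process when $d\asymp N^{2/(b+1)}$, and the Gumbel point process for smaller $d$. In all three regimes each extremal eigenvector puts mass $1-\lambda_+^2/\lambda^2$ on one site.
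\end{abstract}

\section{Introduction}

The largest eigenvalues of a Wigner matrix $W$ are a collective effect of all its entries, and they have Tracy--Widom fluctuations. Those of a diagonal matrix $V$ with i.i.d.\ entries $(v_i)$ come from single sites and obey classical extreme value theory. Both mechanisms are present in the deformed ensemble
\begin{equation}\label{model}
H=\lambda V+W,\qquad \lambda>0 .
\end{equation}

Suppose that the $v_i$ lie in $[-1,1]$, with a density that behaves like $(1-v)^b$ near $1$, where $b>1$. Lee and Schnelli~\cite{LS} found a threshold $\lambda_+$ above which the second mechanism wins. If $W$ is a Wigner matrix with subexponential entries and $\lambda>\lambda_+$, then the $k$-th largest eigenvalue of $H$ satisfies
\begin{equation}\label{LSlaw}
\mu_k=L_+-\frac{\lambda^2-\lambda_+^2}{\lambda}\,(1-v_{(k)})+o(N^{-1/(b+1)})
\end{equation}
in probability. Here $L_+$ is the upper edge of the limiting spectrum and $v_{(k)}$ is the $k$-th largest entry of $V$. In particular $\mu_1$ has Weibull fluctuations. They also proved that the corresponding eigenvectors are partially localized.

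This result has been carried over to sample covariance matrices~\cite{KLP} and applied to spherical spin glasses~\cite{LL}. Edge universality at a square root edge is proved in~\cite{LS2}, and a local law for arbitrary deformations in~\cite{CEH}. In these works the noise is dense and of mean-field type. For sparse $W$, Lee and Yeo~\cite{LY} obtained local laws and, in the regime they consider, Gaussian fluctuations of the extremal eigenvalues. Low-rank deformations of matrices with a variance profile are treated in~\cite{GLZ}. We know of no earlier result on~\eqref{LSlaw} for sparse or band matrices.

In this paper we ask how much of the mean-field structure is needed for~\eqref{LSlaw}, and what replaces~\eqref{LSlaw} when it fails. Our first result, Theorem~\ref{thm:main}, concerns matrices $W$ with independent centered entries and a doubly stochastic variance profile. Under a bound on the size of the entries, \eqref{LSlaw} holds \emph{if and only if}
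\begin{equation}\label{criterion}
\sum_{i=1}^N\Big(\E w_{ii}^2+\sum_{j\ne i}\E|w_{ij}|^4\Big)^{(b+1)/2}\longrightarrow0 .
\end{equation}
No lower bound on the variances and no connectivity is required. With $d$ comparable entries per row, \eqref{criterion} reads $d\gg N^{2/(b+1)}$. The theorem of~\cite{LS} is the case $d=N$.

Our second result, Theorem~\ref{thm:sparse}, completes the picture for sparse Wigner matrices, such as centered Erd\H{o}s--R\'enyi adjacency matrices of mean degree $d$. At $d\asymp N^{2/(b+1)}$ the points of the Weibull process receive independent Gaussian displacements. For $\log N\ll d\ll N^{2/(b+1)}$ the largest eigenvalues lie above $L_+$ and converge to the Gumbel point process. The lower limit $\log N$ is optimal for convergence to $L_+$. Partial localization persists throughout, with the same mass as in~\cite{LS}; see Theorem~\ref{thm:local}.

We now describe the proofs. Put $x_i=\lambda(1-v_i)$. By Schur's formula, a site $i$ with small $x_i$ creates an eigenvalue near $L_++(1-\lambda_+^2/\lambda^2)(Z_i-x_i)$, where $Z_i$ is the fluctuation of the self-energy at $i$. The $i$-th term of~\eqref{criterion} plays the role of the probability that $Z_i>x_i$.

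The first step is to open a spectral gap by removing the sites with small $x_i$. The proof in~\cite{LS} detects single eigenvalues in the normalized trace of the resolvent, which needs a precision that we do not have here. We use instead an upper bound on $W$ by a diagonal matrix, Proposition~\ref{prop:NB}. It rests on the weighted Ihara--Bass formula of Watanabe and Fukumizu~\cite{WF} and on the count of non-backtracking walks of Benaych-Georges, Bordenave and Knowles~\cite{BBK}. Bounds of this kind in terms of vertex degrees were used by Alt, Ducatez and Knowles~\cite{ADK1}, who also proved Poisson statistics at the edge of very sparse graphs without potential~\cite{ADK2}. Our version has vertex weights that may be large and may depend on $W$.

In the second step we prove a local law at real energies inside the gap. Its stability comes from the inequality $\lambda>\lambda_+$ alone, which is why the variance profile plays no role. In the third step we restore the removed sites by a Schur complement. For sparse matrices we need only restore a small random set of resonant sites. Their rows are conditionally independent, and a sharp large deviation estimate gives the limit law.

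Section~\ref{sec:results} contains the model and the results, and Section~\ref{sec:prelim} the basic tools. Theorems~\ref{thm:main} and~\ref{thm:sparse} are proved in Sections~\ref{sec:main} and~\ref{sec:sparse}. They rely on the local law and on the operator inequality, whose proofs are given in Sections~\ref{sec:locallaw} and~\ref{sec:NB}. Section~\ref{sec:vectors} treats the eigenvectors.

\section{Definition and Results}\label{sec:results}

\subsection{The potential and the edge}

Fix $b>1$ and put $\beta=b+1>2$. Let $V=\diag(v_i)$, where the $v_i\in[-1,1]$ are i.i.d. We assume that near $1$ their law has a density asymptotic to $c_\mu(1-v)^b$, with $c_\mu>0$. This includes the Jacobi measures of~\cite{LS}. Set
\[
\lambda_+^2=\E(1-v_1)^{-2},\qquad L_+=\lambda+\lambda^{-1}\E(1-v_1)^{-1},
\]
and fix $\lambda>\lambda_+$. For Jacobi measures, $L_+$ is the upper edge of the deformed semicircle law~\cite{LS}; we only use the formula. With $x_i=\lambda(1-v_i)$ we have
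\begin{equation}\label{rho}
\rho:=\E x_1^{-2}=\frac{\lambda_+^2}{\lambda^2}<1,\qquad F(y):=\p(x_1<y)=(c_0+o(1))y^\beta\quad(y\downarrow0),\qquad c_0=\frac{c_\mu}{\beta\lambda^\beta}.
\end{equation}
We write $x_{(1)}\le x_{(2)}\le\dots$ for the order statistics of $(x_i)$.

\subsection{Definition of the model}

\begin{defn}\label{def:W}
Let $W=(w_{ij})$ be real symmetric or complex Hermitian, independent of $V$, with independent centered entries on and above the diagonal. Put $s_{ij}=\E|w_{ij}|^2$ for $i\neq j$, and $s_{ii}=0$. We assume that, for some $q=q_N\ge1$ and uniformly in $i,j$,
\[
|w_{ij}|\le q^{-1},\qquad \sum_js_{ij}=1+O(q^{-2}),\qquad \E|w_{ii}|^\beta\le C(\E w_{ii}^2)^{\beta/2}.
\]
We set
\[
\sigma_i^2=\E w_{ii}^2+\sum_{j\ne i}\E|w_{ij}|^4,\qquad \Sigma_N=\sum_i\sigma_i^\beta .
\]
\end{defn}

\begin{defn}\label{def:sparse}
We call $W$ a sparse Wigner matrix of degree $d$ if $w_{ii}=0$ and the $(w_{ij})_{i<j}$ are i.i.d.\ and centered, with
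\[
\E|w_{12}|^2=\frac1N,\qquad \E|w_{12}|^4=\frac1{Nd},\qquad |w_{12}|\le \frac{C_W}{\sqrt d}
\]
for a constant $C_W$.
\end{defn}

Such a matrix satisfies Definition~\ref{def:W} with $q=\sqrt d/C_W$ and $\Sigma_N=(1+o(1))Nd^{-\beta/2}$. If $A$ is the adjacency matrix of the Erd\H{o}s--R\'enyi graph $G(N,p)$ with $p\to0$, then $(A-\E A)/\sqrt{Np(1-p)}$ is an example, with $d=(1+o(1))Np$.

\subsection{Main results}

Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $H=\lambda V+W$, and $u_1,u_2,\dots$ the normalized eigenvectors.

\subsubsection{Eigenvalue statistics}

\begin{thm}\label{thm:main}
Let $W$ be as in Definition~\ref{def:W}, and suppose that for some fixed $\epsilon_0>0$
\begin{equation}\label{size}
Nq^{-2b}\le N^{-\epsilon_0}(1+\Sigma_N).
\end{equation}
Then the following are equivalent as $N\to\infty$.
\begin{enumerate}
\item[(i)] $\Sigma_N\to0$.
\item[(ii)] For every fixed $k$, $N^{1/\beta}\big(L_+-\mu_k-(1-\rho)x_{(k)}\big)\to0$ in probability.
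\item[(iii)] $N^{1/\beta}(L_+-\mu_1)$ converges to the Weibull law with distribution function $1-\exp(-c_0(1-\rho)^{-\beta}s^\beta)$, $s\ge0$.
\item[(iv)] $\p(\mu_1>L_+)\to0$.
\end{enumerate}
\end{thm}

Statement (ii) is~\eqref{LSlaw}. The next corollary covers band matrices in any dimension, and for $M=N$ it contains the main theorem of~\cite{LS}.

\begin{cor}\label{cor:band}
Let $w_{ij}=a_{ij}X_{ij}$, where $X$ is Hermitian and independent of $V$, with independent, centered, uniformly subexponential entries of variance one. Let $a_{ij}=a_{ji}\ge0$ be deterministic. Suppose that, for some $M\ge N^c$,
\[
\sum_ja_{ij}^2=1+O(M^{-1}),\qquad a_{ij}^2\le C/M,\qquad \sum_ja_{ij}^4\ge c/M .
\]
Then each of {\rm(ii)} and {\rm(iii)} holds if and only if $M\gg N^{2/\beta}$.
\end{cor}

\begin{proof}
Truncate $X_{ij}$ at a large power of $\log N$ and recenter. With probability $1-o(1)$ this changes $W$ by at most $N^{-2}$ in norm, which affects neither (ii) nor (iii). The new matrix satisfies Definition~\ref{def:W} with $q=\sqrt M/(\log N)^C$ and $\Sigma_N\asymp NM^{-\beta/2}$. Condition~\eqref{size} holds because $b>\beta/2$.
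\end{proof}

\begin{rem}
Some bound on the entries is needed in Theorem~\ref{thm:main}. Start from independent entries $\pm N^{-1/2}$, and replace each $w_{2i-1,2i}$ by a symmetric variable of variance $1/N$ with values in $\{0,\pm A\}$, where $A>L_++\lambda$ is fixed. Then $\Sigma_N\to0$, but with probability bounded away from zero some entry equals $\pm A$, and then $\mu_1\ge A-\lambda>L_+$. We do not claim that the exponent in~\eqref{size} is optimal.
\end{rem}

For sparse Wigner matrices with $d\gg N^{2/\beta}$, Theorem~\ref{thm:main} gives (ii). To describe smaller $d$, let $\mathcal G$ be a standard Gaussian variable and set
\[
\varsigma=\sqrt{\rho/d},\qquad \alpha_N=c_0N\varsigma^\beta,\qquad \Phi(s)=\E(\mathcal G-s)_+^\beta .
\]
We write $(y_k)_k\Rightarrow\mathrm{PPP}(\Lambda)$ if, for each fixed $k$, $(y_1,\dots,y_k)$ converges in law to the $k$ largest points of the Poisson process that has on average $\Lambda(s)$ points in $(s,\infty)$.

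\begin{thm}\label{thm:sparse}
Let $W$ be a sparse Wigner matrix of degree $d\gg\log N$, independent of $V$.
\begin{enumerate}
\item[(a)] If $\alpha_N\to\alpha\in(0,\infty)$, then
\[
\Big(\frac{\mu_k-L_+}{(1-\rho)\varsigma}\Big)_k\Rightarrow\mathrm{PPP}(\alpha\Phi).
\]
\item[(b)] If $\alpha_N\to\infty$, define $r_N$ by $\alpha_N\Phi(r_N)=1$, so that $r_N=(1+o(1))\sqrt{2\log\alpha_N}$. There are deterministic numbers $\mathcal E_N=L_++(1+o(1))(1-\rho)\varsigma r_N$ such that
\[
\Big(\frac{r_N(\mu_k-\mathcal E_N)}{(1-\rho)\varsigma}\Big)_k\Rightarrow\mathrm{PPP}(e^{-s}).
\]
In particular $\mu_1$ has Gumbel fluctuations. There is a constant $C_0=C_0(b)$ such that for $d\ge(\log N)^{C_0}$ one may take $\mathcal E_N=L_++(1-\rho)\varsigma r_N$.
\end{enumerate}
\end{thm}

\begin{rem}
For $\log N\ll d=N^{o(1)}$, part (b) gives $\mu_1-L_+=(1+o(1))(1-\rho)\sqrt{2\rho\log N/d}$. It follows that for Erd\H{o}s--R\'enyi matrices with $d=C\log N$ and $C$ large and fixed, $\mu_1$ does not converge to $L_+$. Otherwise a diagonal sequence with $C\to\infty$ would contradict this formula.
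\end{rem}

\begin{rem}
For $d<(\log N)^{C_0}$ the centering $\mathcal E_N$ is defined implicitly; see Lemma~\ref{lem:tail}. For band matrices at or below the threshold we prove that the Weibull law fails, but we do not identify the limit law.
\end{rem}

\subsubsection{Eigenvector behavior}

\begin{thm}\label{thm:local}
Assume either that {\rm(ii)} holds or that we are in case {\rm(a)} or {\rm(b)} of Theorem~\ref{thm:sparse}. Then there are distinct random sites $i_1,i_2,\dots$ such that, for each fixed $k$,
\[
|u_k(i_k)|^2\to1-\lambda_+^2/\lambda^2\qquad\text{in probability.}
\]
Under {\rm(ii)}, $i_k$ is the site that carries $x_{(k)}$.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The letters $c,C$ denote positive constants. A statement holds \emph{with high probability} if, for every $D$, it holds with probability at least $1-N^{-D}$ for large $N$; the constants in the statement may depend on $D$. The variables whose expectations we take are bounded by $N^C$, so the exceptional events can be ignored in expectations. A statement holds \emph{typically} if its probability tends to one.

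We write $H_U$ for the principal submatrix indexed by $U$. Inequalities between matrices are meant as quadratic forms. The vector $\bw_i$ is the $i$-th column of $W$ with its diagonal entry set to zero, and sums involving $|w_{ij}|$ omit $j=i$.

For a small fixed $\gamma>0$, chosen separately for each theorem, put
\[
\eps=\frac{\sqrt{\log N}}{q},\qquad\delta=\eps^{1-\gamma}.
\]
In both theorems we will have
\begin{equation}\label{standing}
\eps\to0,\qquad \max_{i,j}s_{ij}\le N^{-c}\delta^2,
\end{equation}
and we assume this from now on. Note that $q\le C\sqrt N$.

\subsection{Minors and resolvent identities}

Let $\cD=\{i:x_i\le\delta\}$ and let $\cB$ be its complement. For $t\ge-\delta/2$ define
\[
g_i=g_i(t)=\frac{\one(i\in\cB)}{x_i+t},\qquad m_t=\E g_i,\qquad\rho_t=\E g_i^2,\qquad E_t=\lambda+t+m_t .
\]
Then $g_i\le2/\delta$, $\E g_i^\beta\le C\log N$ and $\partial_tE_t=1-\rho_t$, and $\rho_t$ is decreasing. Since $\E x_1^{-2-c}<\infty$ for some $c=c(b)>0$, we have
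\begin{equation}\label{Et}
\rho_t=\rho+O(\delta^c),\qquad E_t=L_++(1-\rho)t+O(\delta^b+|t|\delta^c)\qquad(|t|\le\delta/2).
\end{equation}

For $t\ge-\delta/4$ let $G=G(t)=(E_t-H_\cB)^{-1}$, extended by zero to an $N\times N$ matrix, provided that $H_\cB\le E_{-\delta/3}$. Otherwise let $G=0$. Define $G^{(i)}$ and $G^{(ij)}$ in the same way from $\cB\setminus\{i\}$ and $\cB\setminus\{i,j\}$. These matrices are nonnegative, with norm at most $C/(t+\delta)$. For all $i$, and for $j\ne i$, set
\[
Z_i=w_{ii}+\langle\bw_i,G^{(i)}\bw_i\rangle-m_t,\qquad P_i=\|G^{(i)}\bw_i\|^2,\qquad Z_{ij}=w_{ij}+\langle\bw_i,G^{(ij)}\bw_j\rangle .
\]
The matrix $G^{(i)}$ is independent of the $i$-th row of $H$. In particular $Z_i$ is independent of $x_i$, and likewise $Z_{ij}$ is independent of $(x_i,x_j)$.

On the event $H_\cB\le E_{-\delta/3}$, the block inversion formula gives, with $\psi_i=e_i+G^{(i)}\bw_i$,
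\begin{equation}\label{schur}
G_{ii}=\frac{g_i}{1-g_iZ_i},\qquad G-G^{(i)}=G_{ii}\psi_i\psi_i^*,\qquad(G^2)_{ii}=G_{ii}^2(1+P_i).
\end{equation}
On the same event, for distinct $i,j\in\cB$ and $|t|\le\delta/4$,
\begin{equation}\label{offdiag}
G_{ij}=G_{ii}G^{(i)}_{jj}Z_{ij},\qquad G_{ii}\ge c,\qquad G_{jj}^{(i)}\ge c .
\end{equation}
The lower bounds hold because $(M^{-1})_{ii}\ge1/M_{ii}$ for $M>0$.

We also use Sylvester's law of inertia. If $H_U<E$, then the number $n(E)$ of eigenvalues of $H$ above $E$ equals the number of positive eigenvalues of
\begin{equation}\label{K}
K(E)=H_{U^c}-E+H_{U^cU}(E-H_U)^{-1}H_{UU^c}.
\end{equation}

\subsection{Large deviation estimates}

We use the inequalities of Bernstein, Bennett, Rosenthal and Efron--Stein; see~\cite{BLM}. By Bernstein's inequality, with high probability and for all $i$,
\begin{equation}\label{bern}
\sum_jp_{ij}g_j=m_t+O(\eps),\qquad\sum_jp_{ij}g_j^2=\rho_t+O(\eps^\gamma),\qquad\text{where } p_{ij}=s_{ij}\text{ or }p_{ij}=|w_{ij}|^2 .
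\end{equation}
Indeed, the terms of the first sum are $O(q^{-2}\delta^{-1})$ and their total variance is $O(q^{-2})$. For the second sum both quantities are $O(q^{-2}\delta^{-2})$. All functions of $t$ considered here are $N^C$-Lipschitz, so a lattice argument makes such bounds uniform in $t\le N^2$.

Bennett's inequality shows that, for independent $X_j$,
\begin{equation}\label{bennett}
|X_j|\le\frac C{\log N},\quad\sum_j\Var X_j=o\Big(\frac1{\log N}\Big)\quad\Longrightarrow\quad\sum_j(X_j-\E X_j)=o(1)
\end{equation}
with high probability. If the $X_j$ are nonnegative, the condition on the variances follows from $\sum_j\E X_j=o(1)$.

\begin{lem}\label{lem:LDE}
Let $w\in\mathbb C^N$ have independent centered entries bounded by $1/q$, and let $0\le Q\le C/\delta$ be deterministic. With high probability,
\begin{equation}\label{LDE}
\|Qw\|=(\E\|Qw\|^2)^{1/2}+O(\eps^\gamma),\qquad\langle w,Qw\rangle-\E\langle w,Qw\rangle=O\big(\eps(1+\|Qw\|)\big).
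\end{equation}
Moreover,
\begin{equation}\label{moment}
\E\big|\langle w,Qw\rangle-\E\langle w,Qw\rangle\big|^\beta\le C\,\E\Big(\sum_j|w_j|^4(Q^2)_{jj}\Big)^{\beta/2}.
\end{equation}
\end{lem}

\begin{proof}
Talagrand's inequality~\cite{T} states that a convex $L$-Lipschitz function $f$ of $w$ satisfies $\p(|f-\E f|>sL/q)\le Ce^{-cs^2}$. This gives the first bound. For the second we use a Lipschitz extension, as in~\cite{A}. Let $\ell=1+(\E\|Qw\|^2)^{1/2}$ and
\[
f(w)=\sup\{2\,\mathrm{Re}\langle Qy,w\rangle-\langle y,Qy\rangle:\|Qy\|\le\ell\}.
\]
This function is convex and $2\ell$-Lipschitz, and it lies between $0$ and $\langle w,Qw\rangle$. It equals $\langle w,Qw\rangle$ when $\|Qw\|\le\ell$, which holds with high probability. Now apply Talagrand's inequality to $f$.

For~\eqref{moment}, symmetrization and Khintchine's inequality bound the moment of the diagonal part by $C\,\E(\sum_j|w_j|^4Q_{jj}^2)^{\beta/2}$. For the off-diagonal part we first decouple~\cite{dG}, which replaces one factor $w$ by an independent copy $w'$ at the cost of a constant. The same two steps then give $C\,\E(\sum_{j,k}|w_j|^2|w'_k|^2|Q_{jk}|^2)^{\beta/2}$. Finally use $2|w_j|^2|w_k'|^2\le|w_j|^4+|w'_k|^4$.
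\end{proof}

\subsection{An operator inequality}

The following proposition is proved in Section~\ref{sec:NB}.

\begin{prop}\label{prop:NB}
Fix $\rho_1\in(0,1)$ and $\kappa_0\in(0,1/4)$ with $(1+2\kappa_0)^2\rho_1<1$. Let $U$ be a deterministic set of sites and $(y_j)_{j\in U}$ deterministic weights in $[c,\bar y]$, where $\bar y\ge1$. Suppose that
\begin{equation}\label{NBass}
\max_{i\in U}\sum_{j\in U}s_{ij}y_j^2\le\rho_1,\qquad \bar y/q\to0,\qquad\bar y^2\max_{i,j}s_{ij}\le N^{-c}.
\end{equation}
For deterministic $c_{jk}\in[0,1]$ and $b_j\in\mathbb R$ put
\[
\phi_j=\sum_{k\in U}c_{jk}y_jy_k|w_{jk}|^2-b_j,\qquad\hat y_j=y_j\big(1+\kappa_0\sin(\phi_j/\kappa_0)\big).
\]
Then, with high probability,
\begin{equation}\label{NB}
W_U\le\diag\Big(\frac1{\hat y_i}+\sum_{j\in U}|w_{ij}|^2\hat y_j+\frac Cq\Big(1+\sum_{j\in U}|w_{ij}|^2y_j^2\Big)\Big)_{i\in U}.
\end{equation}
\end{prop}

For Theorem~\ref{thm:main} the case $\phi=0$ suffices. In general we need $\hat y_j\approx y_j(1+\phi_j)$ for small $\phi_j$. The sine achieves this while keeping $\hat y_j$ bounded and analytic in a strip.

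\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The local law}

The next proposition is proved in Section~\ref{sec:locallaw}. This subsection uses only~\eqref{standing}.

\begin{prop}\label{prop:local}
With high probability, $H_\cB\le E_{-\delta/3}$, and for all $i$ and all $|t|\le\delta/4$,
\[
|Z_i|\le C\eps,\qquad P_i=\frac\rho{1-\rho}+o(1).
\]
\end{prop}

Together with~\eqref{schur} it gives, with high probability,
\begin{equation}\label{conseq}
0\le G_{ii}-g_i-g_i^2Z_i\le C\eps^\gamma g_i^2|Z_i|,\qquad(G^2)_{ii}=\frac{1+o(1)}{1-\rho}\,g_i^2,\qquad\Tr(G-G^{(i)})\le Cg_i .
\end{equation}
Define the centered variable
\[
\zeta_i=w_{ii}+\Big(\langle\bw_i,G^{(i)}\bw_i\rangle-\sum_js_{ij}G^{(i)}_{jj}\Big)+\sum_js_{ij}(g_j-m_t).
\]
Since $s_{ij}\le q^{-2}$ and $G\ge G^{(i)}$, we obtain the self-consistent equation
\begin{equation}\label{SCE}
Z_i=\zeta_i+\sum_js_{ij}(G_{jj}-g_j)+O\big(q^{-2}(1+g_i)\big).
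\end{equation}
Take expectations, using~\eqref{conseq} and the independence of $g_j$ and $Z_j$. Then $\E Z_i-\rho_t\sum_js_{ij}\E Z_j$ lies between $-Cq^{-2}$ and $C\eps^{1+\gamma}$. Summing the Neumann series, whose terms have nonnegative entries, we get
\begin{equation}\label{mean}
-Cq^{-2}\le\E Z_i\le C\eps^{1+\gamma}.
\end{equation}

\begin{lem}\label{lem:moments}
For deterministic $|t|\le\delta/4$,
\[
\sum_i\E\big(|\zeta_i|^\beta+|Z_i|^\beta\big)\le C\Sigma_N+CNq^{-2b}\log N,\qquad\E\zeta_i^2\ge c\sigma_i^2 .
\]
\end{lem}

\begin{proof}
By~\eqref{conseq}, with high probability,
\[
\sum_j|w_{ij}|^4\big((G^{(i)})^2\big)_{jj}\le2\sum_j|w_{ij}|^4(G^2)_{jj}+2q^{-4}\|G-G^{(i)}\|_\HS^2\le C\sum_j|w_{ij}|^4g_j^2+Cq^{-4}g_i^2 .
\]
We apply~\eqref{moment} conditionally on $G^{(i)}$, and then Rosenthal's inequality to this sum and to the last term of $\zeta_i$. Since $s_{ij}^2\le\E|w_{ij}|^4$ and $s_{ij}^\beta\le\E|w_{ij}|^{2\beta}$, this gives
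\[
\E|\zeta_i|^\beta\le C\sigma_i^\beta+C\Big(q^{-2\beta}+\sum_j\E|w_{ij}|^{2\beta}\Big)\E g_1^\beta\le C\sigma_i^\beta+Cq^{-2b}\log N .
\]
By~\eqref{SCE}, $|Z_i|\le|\zeta_i|+Cq^{-2}(1+g_i)+\sum_jp_{ij}|Z_j|$, where $p_{ij}=(1+C\eps^\gamma)s_{ij}g_j^2$. By~\eqref{bern}, $\sum_jp_{ij}\le(1+\rho)/2$. Jensen's inequality therefore yields, with high probability,
\[
|Z_i|^\beta\le C|\zeta_i|^\beta+Cq^{-2\beta}(1+g_i)^\beta+\sum_jp_{ij}|Z_j|^\beta .
\]
Take expectations and sum over $i$. The last term contributes $(\rho+o(1))\sum_j\E|Z_j|^\beta$ and is absorbed in the left side.

The three terms of $\zeta_i$ are orthogonal in $L^2$, and so are the diagonal and off-diagonal parts of the second term. Hence
\[
\E\zeta_i^2\ge\E w_{ii}^2+\sum_j\Var(|w_{ij}|^2)\,\E(G_{jj}^{(i)})^2+\sum_js_{ij}^2\Var g_j .
\]
We have $G_{jj}^{(i)}\ge c$ typically, and $\Var g_j\to\Var(1/x_1)>0$. This proves the lower bound.
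\end{proof}

\subsection{Counting the largest eigenvalues}

Now assume~\eqref{size}. Since $\Sigma_N\le CN$, it implies $q\ge N^c$. We may decrease $\epsilon_0$ so that $(1+\epsilon_0)/(2b)<1/\beta$, and then replace $q$ by $\min\{q,N^{(1+\epsilon_0)/(2b)}\}$. This preserves all assumptions. With $\gamma$ small, we then have~\eqref{standing} and
\begin{equation}\label{delta}
\delta\gg N^{-1/\beta},\qquad N\delta^{2b}\le N^{-\epsilon_0/2}(1+\Sigma_N).
\end{equation}
In particular, the term $Nq^{-2b}\log N$ in Lemma~\ref{lem:moments} is $o(1+\Sigma_N)$.

\begin{lem}\label{lem:count}
Let $|t|\le\delta/4$ be deterministic. With high probability, $\mu_1>E_t$ whenever $x_i<Z_i-t$ for some $i$. If $\Sigma_N$ is bounded, then typically
\[
n(E_t)=\#\{i:x_i<Z_i-t\}.
\]
\end{lem}

\begin{proof}
Take $U=\cB$ in~\eqref{K}. The matrix $K=K(E_t)$ is indexed by $\cD$, with $K_{ii}=Z_i-t-x_i$ and $K_{ij}=Z_{ij}$. By Proposition~\ref{prop:local}, $x_i<Z_i-t$ forces $i\in\cD$. This proves the first claim.

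The variable $Z_{ij}$ is independent of the event $\{i,j\in\cB\}$, which has probability $1-o(1)$. By~\eqref{offdiag} and~\eqref{conseq},
\[
\sum_{i\ne j}\E|Z_{ij}|^2\le C\,\E\Tr G^2+1\le CN .
\]
On $\{i,j\in\cD\}$, none of $Z_i,Z_j,Z_{ij}$ depends on the values of $x_i,x_j\in[0,\delta]$. The density of $x_i$ on this interval is at most $C\delta^b$. Put $k_i=\max\{|K_{ii}|,N^{-2}\}$ and integrate first over $x_i$ and $x_j$. We obtain
\[
\E\sum_{i\ne j\in\cD}\frac{|K_{ij}|^2}{k_ik_j}\le CN(\delta^b\log N)^2\to0
\]
by~\eqref{delta}. Also, $k_i=|K_{ii}|$ for all $i\in\cD$ with probability $1-O(1/N)$. So typically $(K_{ij}/\sqrt{k_ik_j})$ differs from $\diag(\operatorname{sign}K_{ii})$ by a matrix of norm less than one. Then $K$ has the same inertia as its diagonal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The implication (ii)$\Rightarrow$(iii) follows from~\eqref{rho}, and (iii)$\Rightarrow$(iv) is immediate.

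\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
Fix $s\ge0$ and let $t=-sN^{-1/\beta}$. Since $x_i$ is independent of $Z_i$, the expected number of $i$ for which exactly one of $x_i<Z_i-t$ and $x_i<-t$ holds is
\[
\sum_i\E|F(Z_i-t)-F(-t)|\le C\sum_i\E\big(|t|^b|Z_i|+|Z_i|^\beta\big)+o(1).
\]
By H\"older's inequality, $\sum_i|t|^b\,\E|Z_i|\le s^b(\sum_i\E|Z_i|^\beta)^{1/\beta}$. So the right side tends to zero by Lemma~\ref{lem:moments}. By Lemma~\ref{lem:count}, typically $n(E_t)=\#\{i:x_i<sN^{-1/\beta}\}$.

By~\eqref{delta}, $\delta^b\le N^{-1/2}$. Hence~\eqref{Et} gives $E_t=L_+-((1-\rho)s+o(1))N^{-1/\beta}$. Apply this to all $s$ in a fine finite grid. As $N^{1/\beta}x_{(k)}$ is tight, (ii) follows.
\end{proof}

\begin{proof}[Proof that {\rm(iv)} implies {\rm(i)}]
Suppose that $\Sigma_N\ge c$ along a subsequence, and put $\sigma=\Sigma_N^{1/\beta}$. Choose $t=O(\delta^b)$ with $E_t=L_+$. By~\eqref{delta},
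\begin{equation}\label{tiny}
N^{1/\beta}(|t|+q^{-2})=o(\sigma).
\end{equation}
For a family $Y=(Y_i)$ of random variables write $\|Y\|_{(p)}=(\sum_i(\E|Y_i|^p)^{\beta/p})^{1/\beta}$. Lemma~\ref{lem:moments} gives
\[
\|\zeta\|_{(\beta)}+\|Z\|_{(\beta)}\le C\sigma,\qquad\|\zeta\|_{(2)}\ge c\sigma .
\]
Since $1<2<\beta$, H\"older's inequality then shows that $\|\zeta\|_{(1)}\ge c\sigma$. By~\eqref{SCE},
\[
\E|\zeta_i|\le\E|Z_i|+\sum_js_{ij}\E|Z_j|+Cq^{-2}.
\]
The matrix $(s_{ij})$ has norm at most $2$ on $\ell^\beta$, so $\|Z\|_{(1)}\ge c\sigma$.

Let $Y_i=(Z_i-t)_+$ and $a_i=\E Y_i=o(1)$. By~\eqref{mean}, $a_i\ge\frac12\E|Z_i|-Cq^{-2}-|t|$. With~\eqref{tiny} we conclude that
\[
c\sigma\le\|Y\|_{(1)}\le\|Y\|_{(2)}\le C\sigma .
\]
Consider $J=\sum_i\one(x_i<a_i/2\le Y_i)$, omitting indices with $a_i=0$. By the independence of $x_i$ and $Y_i$, the Paley--Zygmund inequality and H\"older's inequality,
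\[
\E J\ge c\sum_i\frac{a_i^{\beta+2}}{\E Y_i^2}\ge c\,\frac{\|Y\|_{(1)}^{\beta+2}}{\|Y\|_{(2)}^2}\ge c\Sigma_N .
\]
On the other hand $J\le\sum_i\one(x_i<a_i/2)$, a sum of independent indicators with mean at most $C\Sigma_N$. Thus $\E J^2\le C\Sigma_N^2$, and $\p(J>0)\ge c$. By the first part of Lemma~\ref{lem:count}, $\p(\mu_1>L_+)\ge c-o(1)$. This contradicts (iv).
\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

In this section $q=\sqrt d/C_W$ and $\log N\ll d\le CN^{2/\beta}$. Thus $\eps\to0$, $\eps\ge cN^{-1/\beta}$, and~\eqref{standing} holds. We choose $\gamma=\gamma(b)$ so small that
\[
\delta^\beta\le\eps^{2+\gamma},\qquad N^{-1/2}\ll\eps^{1+\gamma},\qquad d/N\le\eps^\gamma,
\]
and that $\delta^c\le\eps^\gamma$ for the exponent $c$ in~\eqref{Et}. Put $r=0$ in case (a) and $r=r_N$ in case (b), and define
\[
t_*=\varsigma r,\qquad\theta=\max\{r,1\}/\varsigma .
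\]
Since $r\le C\sqrt{\log N}$,
\begin{equation}\label{theta}
t_*\le C\eps,\qquad\theta\eps\le C\log N,\qquad\theta q^{-2}\le C\eps,\qquad1/\theta=o(\eps).
\end{equation}
Let $C_0=2+2/\gamma$. By splitting the sequence, we may assume that one of the following holds for all $N$.
\begin{itemize}
\item[(I)] $d\ge(\log N)^{C_0}$. Then $\eps^\gamma\log N\to0$, and we set $t=t_*$. This includes case (a).
\item[(II)] $d<(\log N)^{C_0}$. Then $t_*\asymp\eps$, and $t$ is any deterministic number with $|t-t_*|\le\eps^{1+\gamma/2}$. It will be fixed in Lemma~\ref{lem:tail}.
\end{itemize}

\subsection{Removing the resonant sites}

Let $\kappa>0$ be a small constant, to be fixed in Lemma~\ref{lem:tilt}, and let $t_1=t_*-\kappa\eps$. In this section $g_j$ means $g_j(t_1)$, while $G=G(t)$. Define
\[
\xi_i=\sum_j|w_{ij}|^2g_j-m_{t_1},\qquad\cT=\{i\in\cD:\xi_i-x_i>t_1\}.
\]
By~\eqref{bern}, $\max_i|\xi_i|\le C\eps$ with high probability. Since $NF(\delta)\to\infty$, typically $|\cD|=(1+o(1))NF(\delta)\le CN\eps^{2+\gamma}$.

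\begin{lem}\label{lem:gap}
Typically, $H_{\cT^c}\le E_t-c\kappa\eps$.
\end{lem}

\begin{proof}
Let $\kappa'=(1-\rho)\kappa/4$. Conditionally on $V$, we apply Proposition~\ref{prop:NB} on the set of all sites. We take
\[
y_j=g_j\quad(j\in\cB),\qquad y_j=\frac1{\kappa'\eps}\quad(j\in\cD),\qquad\phi_j=g_j\xi_j .
\]
This $\phi$ has the required form, with $c_{jk}=\one(j,k\in\cB)$. The conditions~\eqref{NBass} typically hold, since $N^{-1}\sum_jy_j^2=\rho+o(1)$, $\bar y/q=O((\log N)^{-1/2})$ and $\bar y^2/N\le Cd/N$.

We evaluate the right side of~\eqref{NB}. For $j\in\cD$ we have $\hat y_j=y_j$. For $j\in\cB$ we have $\phi_j=O(\eps^\gamma)$, and therefore
\[
1/\hat y_j=x_j+t_1-\xi_j+o(\eps),\qquad|\hat y_j-g_j|\le g_j^2|\xi_j| .
\]
We claim that typically, for all $i$,
\begin{equation}\label{twosums}
\sum_{j\in\cD}|w_{ij}|^2=o(\eps^2),\qquad\sum_j|w_{ij}|^2g_j^2|\xi_j|=o(\eps).
\end{equation}
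The first bound is~\eqref{bennett} for $X_j=\eps^{-2}|w_{ij}|^2\one(j\in\cD)$.

For the second, put $\xi_j^{(i)}=\xi_j-|w_{ji}|^2g_i$. It does not depend on $\bw_i$, and it differs from $\xi_j$ by at most $2/(q^2\delta)=o(\eps)$. By~\eqref{bern} we may replace $\xi_j$ by $\xi_j^{(i)}$ in~\eqref{twosums}. As $\xi_j$ is independent of $x_j$, we have $\E g_j^2|\xi_j|\le C/q=o(\eps)$. By Markov's inequality, typically and for all $i$ at once,
\[
\frac1N\sum_{j\ne i}g_j^2|\xi_j^{(i)}|=o(\eps),\qquad\max_{j\ne i}|\xi_j^{(i)}|\le C\eps .
\]
For a given $i$, these two conditions do not involve $\bw_i$. When they hold, \eqref{bennett} applies in the variables $\bw_i$ to $X_j=\eps^{-1}|w_{ij}|^2g_j^2|\xi_j^{(i)}|\le C(q\delta)^{-2}$. A union bound over $i$ proves~\eqref{twosums}.

It follows that $\sum_j|w_{ij}|^2\hat y_j=m_{t_1}+\xi_i+o(\eps)$, and that the last term in~\eqref{NB} is $O(1/q)=o(\eps)$. Adding $\lambda V=\lambda-\diag(x_i)$ to~\eqref{NB}, we find
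\[
H\le E_{t_1}+o(\eps)+\diag\big((\xi_i-x_i-t_1+\kappa'\eps)\one(i\in\cD)\big).
\]
Restrict this inequality to $\cT^c$, and use $E_t-E_{t_1}=(1-\rho+o(1))\kappa\eps$.
\end{proof}

Let $R=(E_t-H_{\cT^c})^{-1}$, extended by zero, and let $h_j=R_{jj}$. We write $[f]=N^{-1}\sum_jf_j$. From now on constants may depend on $\kappa$, except those in~\eqref{theta}.

\begin{lem}\label{lem:R}
Typically $0\le R\le C/\eps$, and
\begin{gather}
[h]=m_t+O(\eps^{1+\gamma}),\qquad[h^2]=\rho+O(\eps^\gamma),\qquad[h^3]=O(\eps^{\gamma-1}),\label{hstat}\\
[(h-g)^2]=O(\eps^\gamma),\qquad\frac1N\Tr R^2=\frac\rho{1-\rho}+o(1),\qquad\frac1N\Tr R^4=O(\eps^{\gamma-2}).\label{Rstat}
\end{gather}
Moreover, \eqref{hstat} holds with $g$ and $m_{t_1}$ in place of $h$ and $m_t$.
\end{lem}

\begin{proof}
The norm bound is Lemma~\ref{lem:gap}. The claim on $g$ follows from Chebyshev's inequality and $g_j\le2/\delta$. By~\eqref{conseq} we have $G_{jj}=g_j(1+O(\eps^\gamma))$ and $N^{-1}\Tr G^2=\rho/(1-\rho)+o(1)$. Hence also $N^{-1}\Tr G^p\le C\delta^{2-p}$ for $p=3,4$.

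By~\eqref{conseq} and~\eqref{mean}, $\E N^{-1}\Tr G=m_t+O(\eps^{1+\gamma})$. Apply the Efron--Stein inequality to the independent blocks $(x_i,(w_{ij})_{j<i})$. Since $G^{(i)}$ does not depend on the $i$-th block,
\[
\Var\Tr G\le\sum_i\E\big(\Tr G-\Tr G^{(i)}\big)^2\le CN .
\]
Thus typically $N^{-1}\Tr G=m_t+O(\eps^{1+\gamma})$. This proves all the claims with $G$ in place of $R$.

By block inversion, $0\le R-G\le R$, and $R-G$ has rank at most $|\cD|$. So
\[
\frac1N\sum_j(h_j-G_{jj})^p\le\frac1N\Tr(R-G)^p\le C\eps^{2+\gamma-p}\qquad(1\le p\le4).
\]
These bounds transfer the claims to $R$. For the cross term in $[h^2]$, use $G_{jj}\le C/\delta$ and $p=1$.
\end{proof}

\subsection{Tail estimates for one site}

We freeze $g$ and $h$, and assume that they satisfy Lemma~\ref{lem:R}. Let $x$ be a new copy of $x_1$, and let $w=(w_j)_{j\le N}$ consist of new independent copies of $w_{12}$. We write $\bP$ and $\bE$ for probability and expectation over $(x,w)$. Define
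\[
\xi=\sum_j|w_j|^2g_j-m_{t_1},\qquad S=\sum_j|w_j|^2h_j-m_t,\qquad Y=S-t-x,
\]
and
\[
\cA=\{x\le\delta,\ \xi-x>t_1\},\qquad p=\bP(\cA).
\]
Given $\cD$ and $(x_j)_{j\in\cB}$, the number $|\cT|$ is binomial with parameters $|\cD|$ and $p/F(\delta)$.

Let $\psi(\vartheta)=\log\bE e^{\vartheta S}$ for $0\le\vartheta\le2\theta$, and let $\bP_\vartheta$ be the law with density $e^{\vartheta S-\psi(\vartheta)}$. Under $\bP_\vartheta$ the $w_j$ remain independent. By~\eqref{theta}, $\vartheta|w_j|^2h_j\le C\eps h_j\le C$, so the moments of $|w_j|$ change by a factor $1+O(\eps h_j)$. Now~\eqref{hstat} gives
\begin{equation}\label{psi}
\psi'(0)=O(\eps^{1+\gamma}),\qquad\psi''(\vartheta)=\frac1d\big([h^2]+O(\eps[h^3])+O(d/N)\big)=\varsigma^2(1+O(\eps^\gamma)).
\end{equation}
In the Berry--Esseen theorem for $S$ under $\bP_\vartheta$, the error is at most
\begin{equation}\label{BE}
C\varsigma^{-3}d^{-2}[h^3]\le C\eps^\gamma(\log N)^{-1/2}.
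\end{equation}
The same estimates hold for $\xi$. We denote by $\mathbf Q$ the law of $w$ with density $e^{\theta\xi}/\bE e^{\theta\xi}$. We also recall that
\begin{equation}\label{Phi}
\Phi(s)=(1+o(1))\,\Gamma(\beta+1)(2\pi)^{-1/2}s^{-\beta-1}e^{-s^2/2}\qquad(s\to\infty).
\end{equation}

Fix $\tau>0$ with $4\tau<\frac12-\frac1\beta$.

\begin{lem}\label{lem:tilt}
If $\kappa$ is small enough, then $N\bP(\cA\,|\,w)\le N^\tau\,\frac{d\mathbf Q}{d\bP}(w)$. In particular, typically $|\cT|\le N^{2\tau}$.
\end{lem}

\begin{proof}
We have $\bP(\cA\,|\,w)\le C(\xi-t_1)_+^\beta\le C\theta^{-\beta}e^{\theta(\xi-t_1)}$. By~\eqref{psi} for $\xi$,
\[
\log\bE e^{\theta\xi}-\theta t_*=-r^2/2+o(\log N).
\]
By~\eqref{Phi}, $N\theta^{-\beta}\le C\alpha_N=\exp(r^2/2+o(\log N))$. So the claim holds with $\exp(\kappa\theta\eps+o(\log N))$ in place of $N^\tau$, and we conclude by~\eqref{theta}. Taking expectations gives $Np\le N^\tau$. The bound on $|\cT|$ follows from Markov's inequality.
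\end{proof}

Let $\Lambda(s)=\alpha\Phi(s)$ in case (a), and $\Lambda(s)=e^{-s}$ in case (b).

\begin{lem}\label{lem:tail}
In regime {\rm(I)}, and for a suitable deterministic $t$ in regime {\rm(II)}, we have for every $s\in\mathbb R$
\[
N\bP(\theta Y>s,\ \cA)\to\Lambda(s)\qquad\text{in probability.}
\]
\end{lem}

\begin{proof}
\emph{Step 1: removing $\cA$.} Apply~\eqref{bennett} to $X_j=\eps^{-1}|w_j|^2(h_j-g_j)$, using~\eqref{hstat} and~\eqref{Rstat}. It shows that $S-\xi=o(\eps)$ with high $\bP$-probability. By Bernstein's inequality, also $|\xi|\le C\eps$. On these events, $\theta Y>s$ implies $x\le C\eps<\delta$ and $\xi-x>t-o(\eps)>t_1$. It therefore suffices to study $N\bP(\theta Y>s)=N\bE F(S-t-s/\theta)$. We will use that $F(y)\le Cy_+^\beta$ for all $y$.

\emph{Step 2: case {\rm(a)}.} Here $t=0$ and $\theta=1/\varsigma$. By~\eqref{psi} and~\eqref{BE}, $S/\varsigma$ converges in law to $\mathcal G$, and $\bE e^{S/\varsigma}\le C$. By~\eqref{rho} and uniform integrability, $N\bE F(S-\varsigma s)\to\alpha\Phi(s)$.

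\emph{Step 3: case {\rm(b)}.} We follow the method of Bahadur and Rao~\cite{BR}. In both regimes, $t=(1+o(1))t_*$ and $\eps^{1+\gamma}=o(t_*)$. By~\eqref{psi}, the equation $\psi'(\vartheta)=t$ has a solution $\vartheta=(1+o(1))\theta$, and
\begin{equation}\label{I}
I(t):=\max_{0\le\vartheta'\le2\theta}\big(\vartheta't-\psi(\vartheta')\big)=\vartheta t-\psi(\vartheta)=\frac{t^2}{2\varsigma^2}+O(\eps^\gamma\log N).
\end{equation}
Under $\bP_\vartheta$, the variable $T=\theta(S-t)$ is centered, with variance $(1+o(1))r^2$. The error~\eqref{BE} is $o(1/r)$. Hence the measures $r\sqrt{2\pi}\,\bP_\vartheta(T\in\cdot)$ converge vaguely to Lebesgue measure and are uniformly bounded on unit intervals. It follows that
\begin{align*}
N\bE F(S-t-s/\theta)&=Ne^{-I(t)}\,\bE_\vartheta\big[e^{-\vartheta T/\theta}F((T-s)/\theta)\big]\\
&=(1+o(1))\,e^{-I(t)}\frac{Nc_0\theta^{-\beta}}{r\sqrt{2\pi}}\int_s^\infty e^{-y}(y-s)^\beta\,dy=(1+o(1))\,e^{r^2/2-I(t)-s}.
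\end{align*}
In the last step we used~\eqref{Phi} and $\alpha_N\Phi(r)=1$. In regime (I), \eqref{I} gives $I(t)=r^2/2+o(1)$, and we are done.

\emph{Step 4: the choice of $t$ in regime {\rm(II)}.} We show that $I(t)$ concentrates. As a function of $h\in[0,C/\eps]^N$, it changes by at most $C\theta[\,|h-h'|\,]$ when $h$ is replaced by $h'$. Let $\nu=N^{-1/4}$ and $\widetilde R=(E_t+\mathrm i\nu-H)^{-1}$. Let $\tilde h_j$ be the point of $[0,C/\eps]$ closest to $\mathrm{Re}\,\widetilde R_{jj}$, and define $\tilde I(t)$ by the maximum in~\eqref{I}, with $\tilde h$ in place of $h$.

Removing the sites in $\cT$ changes $\widetilde R$ by a matrix of rank at most $|\cT|$ and norm at most $2/\nu$. Letting $\nu$ go to zero afterwards changes it by at most $\nu\|R\|^2$ in norm. So typically
\[
[\,|h-\tilde h|\,]\le\frac{2|\cT|}{N\nu}+\frac{C\nu}{\eps^2}\le N^{-c}.
\]
Resampling one block $(x_i,(w_{ij})_{j<i})$ changes $H$ by a matrix of rank at most two, and hence changes $\widetilde R$ by at most $4/\nu$ in trace norm. The Efron--Stein inequality gives $\Var\tilde I(t)\le C\theta^2/(N\nu^2)$; a similar rank argument appears in~\cite{BG}. Since $\theta$ is polylogarithmic, for each deterministic $t$ we typically have $|I(t)-\E\tilde I(t)|\le N^{-c}$.

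Consequently the continuous function $t\mapsto\E\tilde I(t)$ also satisfies the estimate in~\eqref{I}. At $t=t_*\pm\eps^{1+\gamma/2}$, the difference $\E\tilde I(t)-r^2/2$ is therefore of order $\pm\eps^{\gamma/2}\log N$. We fix $t$ in between such that $\E\tilde I(t)=r^2/2$. Then $I(t)=r^2/2+o(1)$ typically, and Step 3 concludes the proof.
\end{proof}

\subsection{The effective matrix}

Let $\mathcal F$ be the $\sigma$-algebra generated by $\cD$, $\cT$ and $H_{\cT^c}$. For fixed sets $D\supset T$, the event $\{\cD=D,\cT=T\}$ is the intersection of an event determined by $H_{T^c}$ with the events $\{(x_i,\bw_i)\in\cA\}$, $i\in T$. The latter involve only $x_i$ and the entries of $\bw_i$ indexed by $D^c$. Hence, given $\mathcal F$:
\begin{itemize}
\item the pairs $(x_i,(w_{ji})_{j\notin\cT})$, $i\in\cT$, are independent, each with its original law conditioned on $\cA$;
\item the entries of $W_\cT$ keep their original law.
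\end{itemize}
In the complex case some coordinates are conjugated copies of $w_{12}$. This does not affect any estimate below.

For $i\in\cT$ let $Y_i=\sum_j|w_{ij}|^2h_j-m_t-t-x_i$, and denote these numbers in decreasing order by $Y_{(1)}\ge Y_{(2)}\ge\dots$. Since $\Lambda(-\infty)=\infty$, Lemma~\ref{lem:tail} shows that $Np\to\infty$ in probability. The binomial law of $|\cT|$ then gives $|\cT|/(Np)\to1$, so that $|\cT|\,\bP(\theta Y>s\,|\,\cA)\to\Lambda(s)$ in probability. The $Y_i$ are conditionally i.i.d., and therefore
\begin{equation}\label{PPP}
(\theta Y_{(k)})_k\Rightarrow\mathrm{PPP}(\Lambda).
\end{equation}

Let $K(E)$ be the matrix~\eqref{K} for $U=\cT^c$.

\begin{lem}\label{lem:K}
Fix $M>0$. Typically, in operator norm and uniformly for $|E-E_t|\le M/\theta$,
\[
-K'(E)=\frac1{1-\rho}+o(1),\qquad\theta K(E)=\diag(\theta Y_i)-\frac{\theta(E-E_t)}{1-\rho}+o(1).
\]
\end{lem}

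\begin{proof}
Under $\mathbf Q$ the $w_j$ are independent, with second moments at most $C/N$. Their means are bounded by $C\theta g_j\bE|w_j|^3\le C\sqrt{\log N}g_j/N$, so the mean vector has squared norm at most $C\log N/N$. Let $B$ be a deterministic matrix, $B^\circ$ its off-diagonal part, and $w'$ an independent copy of $w$. Expanding around the means gives
\[
\bE_{\mathbf Q}|\langle w,Bw'\rangle|^2+\bE_{\mathbf Q}|\langle w,B^\circ w\rangle|^2\le C\Big(\frac{\log N}N\Big)^2\|B\|_\HS^2 .
\]
By Lemma~\ref{lem:tilt} and $Np\ge1$, the law of each row given $\mathcal F$ is at most $N^\tau\mathbf Q$. Also $|\cT|\le N^{2\tau}$. We apply the last bound to $B=R$ and $B=R^2$, for which $\|B\|_\HS^2$ is at most $CN$ and $CN\eps^{-2}$ respectively. Markov's inequality shows that typically
\begin{align*}
\|K(E_t)-\diag(Y_i)\|_\HS&\le N^{4\tau-1/2}=o(1/\theta),\\
\Big\|\big(\langle\bw_i,R^2\bw_j\rangle\big)_{i,j\in\cT}-\diag\Big(\sum_j|w_{ij}|^2(R^2)_{jj}\Big)\Big\|_\HS&\le N^{4\tau-1/2}\eps^{-1}=o(1).
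\end{align*}
In the first line we also used $\E(\|W_\cT\|_\HS^2\,|\,\mathcal F)\le|\cT|^2/N$. The final equalities follow from $1/\eps\le\theta\le CN^{1/\beta}\sqrt{\log N}$ and the choice of $\tau$.

By~\eqref{bennett} and~\eqref{Rstat}, $\sum_j|w_j|^2(R^2)_{jj}=\rho/(1-\rho)+o(1)$ with high $\bP$-probability. This remains true after conditioning on $\cA$, since $p\ge1/N$.

Finally, $-K'(E)=1+W_{\cT\cT^c}(E-H_{\cT^c})^{-2}W_{\cT^c\cT}$. As $|E-E_t|=o(\eps)$, Lemma~\ref{lem:gap} shows that $(E-H_{\cT^c})^{-2}$ lies between $(1-o(1))R^2$ and $(1+o(1))R^2$. This proves the first claim. The second follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By~\eqref{PPP}, the variables $\theta Y_{(k)}$ are tight. Lemma~\ref{lem:K} and the law of inertia then give, for each fixed $k$,
\begin{equation}\label{muk}
\theta\big(\mu_k-E_t-(1-\rho)Y_{(k)}\big)\to0\qquad\text{in probability.}
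\end{equation}
By~\eqref{Et}, $E_t=L_++(1-\rho)t+O(\eps^{1+\gamma})$. In regime (I) the error is $o(1/\theta)$ and $t=t_*$. This proves (a), and (b) with the explicit centering. In regime (II) we take $\mathcal E_N=E_t$.
\end{proof}

\section{Proof of the Local Law}\label{sec:locallaw}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Conditionally on $V$, apply Proposition~\ref{prop:NB} with $U=\cB$, $y_j=g_j(-\delta/2)$ and $\phi=0$. Its assumptions hold with high probability, by~\eqref{standing} and~\eqref{bern}. Using~\eqref{bern} again on the right side of~\eqref{NB}, we get
\[
H_\cB\le E_{-\delta/2}+C\eps\le E_{-\delta/3}.
\]

On this event $G-G^{(i)}$ has rank at most one and norm at most $C/\delta$. Since $s_{ij}\le q^{-2}$, replacing $G^{(i)}$ by $G$ changes $\sum_js_{ij}G^{(i)}_{jj}$ by $O(q^{-2}\delta^{-1})=o(\eps)$. It changes $(\sum_js_{ij}((G^{(i)})^2)_{jj})^{1/2}$ by $O(q^{-1}\delta^{-1})=o(1)$. We apply~\eqref{LDE} with $Q=G^{(i)}$ and combine it with~\eqref{schur} and~\eqref{bern}. With high probability, for all $i$ and all $t\in[-\delta/4,N^2]$,
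\begin{align}
P_i^{1/2}&=\Big(\sum_js_{ij}G_{jj}^2(1+P_j)\Big)^{1/2}+o(1),\label{Peq}\\
Z_i&=\sum_js_{ij}(G_{jj}-g_j)+O\big(\eps(1+P_i^{1/2})\big).\label{Zeq}
\end{align}

Let $\Delta(t)=\max_i|Z_i|$, and suppose that $\Delta(t)\le\sqrt{\eps\delta}$. Then $g_jZ_j=o(1)$, so $G_{jj}=(1+o(1))g_j$ and $|G_{jj}-g_j|\le(1+o(1))g_j^2\Delta$. Recall that $\sum_js_{ij}g_j^2\le\rho+o(1)$. Taking the maximum over $i$ in~\eqref{Peq} gives $\max_iP_i\le C$. Then~\eqref{Zeq} gives $\Delta\le(\rho+o(1))\Delta+C\eps$, that is, $\Delta\le C\eps\ll\sqrt{\eps\delta}$.

At $t=N^2$ we have $\Delta\le1/q+C/N\le C\eps$. By continuity, $\Delta\le C\eps$ on the whole interval.

For $|t|\le\delta/4$ we have $\sum_js_{ij}G_{jj}^2=\rho+o(1)$. So~\eqref{Peq} yields
\[
\max_iP_i\le\rho(1+\max_iP_i)+o(1),\qquad\min_iP_i\ge\rho(1+\min_iP_i)-o(1),
\]
which is the claim on $P_i$.
\end{proof}

\section{Proof of the Operator Inequality}\label{sec:NB}

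In this section we prove Proposition~\ref{prop:NB}. All indices run over $U$. The diagonal of $W$ has norm at most $1/q$, so we may assume that it vanishes. Put
\[
a=\bar y/q\to0,\qquad A_{ij}=\sqrt{y_iy_j}\,w_{ij},\qquad\hat A_{ij}=\sqrt{\hat y_i\hat y_j}\,w_{ij}.
\]
Then $|A_{ij}|\le a$ and $|\hat A_{ij}|\le2a$. The non-backtracking matrix $B$ acts on functions of ordered pairs by
\[
(Bf)_{ij}=\sum_{l\ne i}\hat A_{jl}f_{jl}.
\]

\subsection{Reduction to the non-backtracking matrix}

\begin{lem}
If $B$ has spectral radius less than one, then~\eqref{NB} holds.
\end{lem}

\begin{proof}
We repeat the argument of~\cite{WF,BBK}. For $z\in[0,1]$ define a Hermitian matrix $M(z)$ by
\[
M_{ii}=1+\sum_j\frac{z^2|\hat A_{ij}|^2}{1-z^2|\hat A_{ij}|^2},\qquad M_{ij}=-\frac{z\hat A_{ij}}{1-z^2|\hat A_{ij}|^2}\quad(i\ne j).
\]
Suppose that $M(z)\varphi=0$ with $\varphi\neq0$, and set $f_{ij}=(\varphi_j-z\hat A_{ji}\varphi_i)/(1-z^2|\hat A_{ij}|^2)$. Then $z\sum_l\hat A_{jl}f_{jl}=\varphi_j$, so $f\ne0$ and
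\[
z(Bf)_{ij}=\varphi_j-z\hat A_{ji}f_{ji}=f_{ij}.
\]
This contradicts the assumption. Thus $M(z)$ is invertible on $[0,1]$. Since $M(0)=1$, we get $M(1)>0$.

Conjugating $M(1)$ by $\diag(\hat y_i^{-1/2})$, we obtain
\[
W_U\le\diag\Big(\hat y_i^{-1}+\sum_j|w_{ij}|^2\hat y_j\Big)+\mathcal R,
\]
where $|\mathcal R_{ii}|\le Cq^{-1}\sum_j|w_{ij}|^2y_j^2$ and $|\mathcal R_{ij}|\le Cq^{-1}|w_{ij}|^2y_iy_j$ for $i\ne j$. The inequality $2y_iy_j|\varphi_i\varphi_j|\le y_j^2|\varphi_i|^2+y_i^2|\varphi_j|^2$ bounds $\mathcal R$ by the last term in~\eqref{NB}.
\end{proof}

\subsection{The spectral radius}

\begin{lem}
With high probability, $B$ has spectral radius less than one.
\end{lem}

\begin{proof}
Let $k=\lceil D'\log N\rceil$, with $D'$ fixed. Expanding the Hilbert--Schmidt norm gives
\[
\E\|B^k\|_\HS^2\le N\sum_\bi|\E\hat A_\bi|,\qquad\hat A_\bi=\prod_{l=1}^{2k}\hat A_{i_{l-1}i_l}.
\]
The sum is over closed walks $\bi=(i_0,\dots,i_{2k}=i_0)$ with $i_{l-1}\ne i_l$ that do not backtrack except possibly at time $k$. That is, $i_{l-1}\ne i_{l+1}$ for $0<l<2k$, $l\ne k$.

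Consider the simple graph traced by $\bi$. Let it have $n$ vertices and $n-1+\chi$ edges. Let $k_e$ be the number of traversals of the edge $e$, and put $\omega=\sum_e(k_e-2)_+$. Then
\begin{equation}\label{nk}
n-1\ge k-\omega/2-\chi .
\end{equation}
Only $i_0$ and $i_k$ can have degree one, and $\sum_u(\deg u-2)=2\chi-2$. Hence $\sum_u(\deg u-2)_+\le2\chi$, and all degrees are at most $2\chi+2$. Call a vertex \emph{special} if it equals $i_0$ or $i_k$, or has degree at least three. The degrees of the special vertices sum to at most $6\chi+4$.

\emph{Step 1: the expectation of one walk.} Write $\hat A_\bi=A_\bi f$, where
\[
f=\prod_{l=1}^{2k}\big(1+\kappa_0\sin(\phi_{i_l}/\kappa_0)\big).
\]
Let $\mathcal S$ be the set of edges with $k_e=1$. With all other entries fixed, $f$ is an entire function of the variables $z_e=|A_e|^2$, $e\in\mathcal S$. For $e=\{u,u'\}$ put $\varrho_e=\kappa_0/\max\{\deg u,\deg u'\}$. If $|\mathrm{Im}\,z_e|\le\varrho_e$ for all $e\in\mathcal S$, then $|\mathrm{Im}\,\phi_u|\le\kappa_0$ for every $u$, and so $|f|\le(1+2\kappa_0)^{2k}$.

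Let $\Delta_ef=f-f|_{z_e=0}$. Since $\E A_e=0$, we may replace $f$ by $(\prod_{e\in\mathcal S}\Delta_e)f$ in $\E A_\bi f$. By Cauchy's estimate, this function is bounded by $(1+2\kappa_0)^{2k}\prod_{e\in\mathcal S}z_e/\varrho_e$. At most $6\chi+4$ edges have an endpoint of degree three or more, so
\[
\prod_{e\in\mathcal S}\varrho_e^{-1}\le(2/\kappa_0)^{|\mathcal S|}(2k)^{6\chi+4}.
\]
Each edge of $\mathcal S$ now carries $\E|A_e|^3\le a\,\E|A_e|^2$, and $2a/\kappa_0\le1$ for large $N$. Therefore
\[
|\E\hat A_\bi|\le(1+2\kappa_0)^{2k}(2k)^{6\chi+4}a^\omega\prod_{\text{edges }\{u,u'\}}s_{uu'}\prod_{\text{vertices }u}y_u^{\deg u}.
\]

\emph{Step 2: summing over labels.} Two walks have the same \emph{shape} if they differ by a relabeling of the vertices. Fix a shape and a spanning tree of its graph. We have $\prod_uy_u^{\deg u}\le C\bar y^{2\chi}\prod_uy_u^2$. Bound $s_{uu'}$ by its maximum on the $\chi$ edges outside the tree, and sum over the labels from the leaves to the root, using~\eqref{NBass}. This gives at most $CN\bar y^2N^{-c\chi}\rho_1^{n-1}$ for the sum of the two products. Put $\rho_2=(1+2\kappa_0)^2\rho_1<1$ and $a'=a/\sqrt{\rho_1}$. By~\eqref{nk} and $\bar y^2\le N$,
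\begin{equation}\label{shapes}
\E\|B^k\|_\HS^2\le CN^3\rho_2^k\sum_{\text{shapes}}(2k)^{6\chi+4}(N^{-c}/\rho_1)^\chi(a')^\omega .
\end{equation}

\emph{Step 3: counting shapes.} Number the vertices in order of appearance, and record the following data.
\begin{enumerate}
\item[(1)] The time and endpoint of each step that leaves a special vertex along an edge used at most once before, and of each step along a new edge to an old vertex. There are at most $2(6\chi+4)+\chi=13\chi+8$ such steps.
\item[(2)] The time of each step along an edge already used at least twice, and the rank of its endpoint among the known neighbors of the current vertex. There are exactly $\omega$ such steps, and at most $2\chi+2$ possible ranks.
\end{enumerate}
These data determine the shape. Indeed, an unrecorded step leaves a vertex of degree two and does not backtrack. If only one edge at that vertex is known so far, the step goes to a new vertex. If both are known, it follows the edge by which the walk did not arrive. Hence
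\[
\sum_{\text{shapes with given }\chi}(a')^\omega\le(4k^2+1)^{13\chi+8}\big(1+a'(2\chi+2)\big)^{2k}\le N^{o(1)(\chi+1)},
\]
because $k=O(\log N)$ and $a'\to0$.

The sum in~\eqref{shapes} is therefore $N^{o(1)}$. If the spectral radius of $B$ is at least one, then $\|B^k\|_\HS\ge1$. By Markov's inequality this has probability at most $N^4\rho_2^k$. Since $D'$ is arbitrary, the lemma follows.
\end{proof}

The two lemmas together prove Proposition~\ref{prop:NB}.

\section{Proof of Theorem~\ref{thm:local}}\label{sec:vectors}

\subsection{The Weibull regime}

Assume (ii), fix $k$, and let $i_k$ be the site of $x_{(k)}$. For small $s>0$, let $\Omega_s$ be the event
\[
x_{(k-1)}<(1-s)x_{(k)},\qquad(1+s)x_{(k)}<x_{(k+1)},\qquad s\le N^{1/\beta}x_{(k)}\le1/s,
\]
where $x_{(0)}=0$. By~\eqref{rho}, $\liminf_N\p(\Omega_s)\to1$ as $s\to0$.

On $\Omega_s$, the two maps that multiply $x_{i_k}$ by $1\pm s$ are injective and preserve the order of the $x_i$. They change the probability measure by a bounded factor. So (ii) also holds on $\Omega_s$ for the two modified matrices.

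Let $f_l(y)$ be the sum of the $l$ largest eigenvalues of $H$ when $x_{i_k}$ is replaced by $y$. By Ky Fan's variational principle,
\[
f_l(y)-f_l(x_{(k)})\ge-(y-x_{(k)})\sum_{j\le l}|u_j(i_k)|^2 .
\]
For $y=(1\pm s)x_{(k)}$ and $l\in\{k-1,k\}$, the left side equals $-(1-\rho)\one(l=k)(y-x_{(k)})+o(N^{-1/\beta})$ in probability on $\Omega_s$. Using both signs, we see that $\sum_{j\le l}|u_j(i_k)|^2$ tends to $0$ for $l=k-1$ and to $1-\rho$ for $l=k$. Subtract these two limits and let $s\to0$. \qed

\subsection{The critical and Gumbel regimes}

Let $i_k\in\cT$ be the site of $Y_{(k)}$, and let $\varphi$ be the restriction of $u_k$ to $\cT$. By the eigenvalue equation, the restriction of $u_k$ to $\cT^c$ is $(\mu_k-H_{\cT^c})^{-1}W_{\cT^c\cT}\varphi$. Hence
\[
K(\mu_k)\varphi=0,\qquad1=\|u_k\|^2=-\langle\varphi,K'(\mu_k)\varphi\rangle .
\]
By Lemma~\ref{lem:K} and~\eqref{muk}, it follows that $\|\varphi\|^2\to1-\rho$ and
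\[
\sum_{i\in\cT}\theta^2(Y_i-Y_{(k)})^2|\varphi(i)|^2\to0
\]
in probability. The limiting points in~\eqref{PPP} are almost surely distinct. So $\sum_{i\ne i_k}|\varphi(i)|^2\to0$, and $|u_k(i_k)|^2\to1-\rho$. \qed

\begin{thebibliography}{99}
\bibitem{A} R. Adamczak, A note on the Hanson--Wright inequality for random vectors with dependencies, \emph{Electron. Commun. Probab.} 20 (2015).
\bibitem{ADK1} J. Alt, R. Ducatez, A. Knowles, Extremal eigenvalues of critical Erd\H{o}s--R\'enyi graphs, \emph{Ann. Probab.} 49 (2021).
\bibitem{ADK2} J. Alt, R. Ducatez, A. Knowles, Poisson statistics and localization at the spectral edge of sparse Erd\H{o}s--R\'enyi graphs, \emph{Ann. Probab.} 51 (2023).
\bibitem{BR} R. R. Bahadur, R. Ranga Rao, On deviations of the sample mean, \emph{Ann. Math. Statist.} 31 (1960).
\bibitem{BBK} F. Benaych-Georges, C. Bordenave, A. Knowles, Spectral radii of sparse random matrices, arXiv:1704.02945.
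\bibitem{BG} C. Bordenave, A. Guionnet, Localization and delocalization of eigenvectors for heavy-tailed random matrices, \emph{Probab. Theory Related Fields} 157 (2013).
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{CEH} G. Cipolloni, L. Erd\H{o}s, J. Henheik, On a Rosenzweig--Porter-type model, arXiv:2607.02446.
\bibitem{dG} V. de la Pe\~na, E. Gin\'e, \emph{Decoupling: From Dependence to Independence}, Springer, 1999.
\bibitem{GLZ} R. Geng, D.-Z. Liu, G. Zou, Outliers for deformed inhomogeneous random matrices, arXiv:2407.12182.
\bibitem{KLP} J. Kwak, J. O. Lee, J. Park, Extremal eigenvalues of sample covariance matrices with general population, arXiv:1908.07444.
\bibitem{LL} J. O. Lee, Y. Li, Spherical Sherrington--Kirkpatrick model for deformed Wigner matrix with fast decaying edges, arXiv:2112.14107.
\bibitem{LS} J. O. Lee, K. Schnelli, Extremal eigenvalues and eigenvectors of deformed Wigner matrices, \emph{Probab. Theory Related Fields} 164 (2016), 165--241; arXiv:1310.7057.
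\bibitem{LS2} J. O. Lee, K. Schnelli, Edge universality for deformed Wigner matrices, arXiv:1407.8015.
\bibitem{LY} J. O. Lee, I. Yeo, Local laws and spectral properties of deformed sparse random matrices, arXiv:2507.02298.
\bibitem{T} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. IH\'ES} 81 (1995).
\bibitem{WF} Y. Watanabe, K. Fukumizu, Loopy belief propagation, Bethe free energy and graph zeta function, arXiv:1103.0605.
\end{thebibliography}

\end{document}
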